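\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\CL{\mathcal C}
\newcommand\DL{\mathcal D}
\newcommand\EL{\mathcal E}
\newcommand\KL{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\PL{\mathcal P}
\newcommand\TL{\mathcal T}
\newcommand\Cl{\mathbf C}
\newcommand\tm{\tilde m}
\newcommand\ov{\overline}
\newcommand\bx{\mathbin{\square}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title[Dixmier Trace and H\"older Symbols]{Dixmier Trace for Toeplitz Operators with H\"older Symbols on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded symmetric domain $D$ of rank at least $2$, sub-Toeplitz operators with polynomial symbols are known to have commutators in the Macaev class $\LL^{n,\infty}$ and to satisfy a Dixmier trace formula. We prove both statements, and a Weyl law, for all H\"older symbols of exponent above an explicit number $\alpha_D<1$. This range is exact for all domains of tube type and all rectangular matrix domains. For the remaining domains we determine the critical exponent within $1/(2n)$.
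\end{abstract}

\maketitle

\section{Introduction}
Dixmier traces of Toeplitz commutators with smooth symbols were computed by Engli\v s, Guo and Zhang for the unit ball \cite{EGZ}, and by Engli\v s and Zhang for strictly pseudo-convex domains \cite{EZ}. For {\bf bounded symmetric domains} $D$ of higher rank, Upmeier and Wang \cite{UW} compressed the Toeplitz operators on the Shilov boundary $S$ to the quotient module given by partitions of length $1$. For polynomial symbols they proved that the commutators of these 'sub-Toeplitz' operators $S_f=PfP$ lie in $\LL^{n,\infty}$, and they found the Dixmier trace of a product of $n$ commutators. They left open the case $f\in\CL^\infty(S)$, even in rank $2$, and we know of no later solution. In the strictly pseudo-convex setting, non-smooth symbols are treated by writing a commutator in terms of Hankel operators, for which sharp estimates are available under Lipschitz or Sobolev conditions \cite{GG1,GG2,H}. In higher rank this does not apply directly, since $(1-P)fP$ is in general not compact.

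In this paper we solve the problem for smooth symbols and ask how much regularity is really needed. Let $r\ge2$ be the rank and $a,b$ the characteristic multiplicities of $D$, and put
\begin{equation}\label{alpha}
n:=1+a(r-1)+b,\qquad \alpha_D:=\frac12+\frac{\max(a,b+1)}{2n}<1 .
\end{equation}
The first main result (Theorem \ref{main1}) is that $[S_f,S_g]\in\LL^{n,\infty}$ for all {\bf H\"older symbols} $f,g\in\CL^\alpha(S)$ with $\alpha>\alpha_D$. The second (Theorem \ref{main2}) gives the Dixmier trace formula and the asymptotics of the singular values in the same range. The formula involves first derivatives, although the symbols may be nowhere differentiable. This is possible because a symbol enters only through a {\bf Radon transform}, whose singular values we compute. The third result (Theorem \ref{main3}) shows that membership in $\LL^{n,\infty}$ fails at $\alpha=\alpha_D$ if $D$ is of tube type or consists of rectangular matrices.

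For skew-symmetric matrices of odd order and for the exceptional domain of dimension $16$, we prove failure only for $\alpha\le\alpha_D-\frac1{2n}$, and the intermediate exponents remain open. Weighted Bergman spaces and the higher boundary strata, also mentioned in \cite{UW}, are not considered here.

\section{Symmetric domains and invariant Laplacians}
We use the Jordan theoretic description of symmetric domains \cite{FK1,L}. Thus $D=G/K$ is the unit ball of an irreducible hermitian Jordan triple $Z$ of dimension $d$ and rank $r\ge2$, with $G$ connected. Write $Q_zu=\{zu^*z\}$ and $(u\bx v)z=\{uv^*z\}$. For a tripotent $c$, the Peirce space $Z^j_c$ is the $j/2$-eigenspace of $c\bx c$, with projection $\pi^j_c$. Inner products are linear in the first variable, minimal tripotents have norm $1$, and $z_u(z):=(z|u)$. Put
$$\rho:=\frac dr=1+\frac a2(r-1)+b,\qquad \rho':=\rho-b,\qquad \kappa:=n-\max(a,b+1).$$
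Then $n=\rho+\rho'-1$, $1\le\kappa<n$ and $\alpha_D=1-\frac\kappa{2n}$. We write $\|\cdot\|_p$ for both $L^p$ and Schatten norms, and $|f|_\alpha$ for the H\"older norm with respect to the euclidean distance, with $|f|_0=\|f\|_\infty$. The Macaev class $\LL^{n,\infty}$ is defined by $\|T\|_{n,\infty}:=\sup_jj^{1/n}\mu_j(T)<\infty$, where $\mu_j(T)$ are the singular values. Constants implied by $\lesssim$ depend only on $D$ and on fixed auxiliary data.

The Shilov boundary $S$ consists of the maximal tripotents. The manifold $S_1$ of minimal tripotents has dimension $2n-1$. It is the unit sphere of the irreducible cone $\Sigma$ of elements of rank $\le1$, whose tangent space at $c\in S_1$ is $Z_c^2\oplus Z_c^1$. The spaces $Z^1_c$ form the contact distribution of $S_1$, and $\nabla$ denotes the gradient along it. For $c\in S_1$ we have $|z_c|\le1$ on $S$. The {\bf face}
$$F_c:=\{s\in S:\ (s|c)=1\}$$
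is the translate by $c$ of the Shilov boundary of $Z^0_c$, and is an orbit of the stabilizer of $c$ in $K$. All these homogeneous spaces carry their invariant probability measures. The {\bf Radon transform}
$$Rf(c)=\hat f(c):=\int_{F_c}f$$
is the boundary value on $S_1$ of the Poisson extension used in \cite{UW}. It commutes with $K$, and hence is bounded from $\CL^\alpha(S)$ to $\CL^\alpha(S_1)$ and from $\CL^2(S)$ to $\CL^2(S_1)$.

Let $\PL_m$ be the span of the polynomials $z_c^m$, $c\in S_1$, with dimension $d_m$ and orthogonal projection $P_m$ in $L^2(S)$. Put
$$P:=\sum_mP_m,\qquad \Pi_M:=\sum_{m\le M}P_m,\qquad \Lambda:=\sum_m mP_m.$$
Following \cite{UW}, the {\bf sub-Toeplitz operator} $S_f:=PfP$ acts on the {\bf sub-Hardy space} $H_1^2(S):=\operatorname{Ran}P$. We abbreviate $S_u:=S_{z_u}$.

We need three known facts. The holomorphic polynomials orthogonal to $H^2_1(S)$ are those which vanish on $\Sigma$ \cite[Proposition 5.4]{UW}. On $\PL_m$ the Fischer-Fock inner product is $(\rho)_m$ times that of $L^2(S)$ \cite{FK2}. The operators $X_u:=\frac a2z_u+\partial_{Q_zu}$ preserve $\sum_m\PL_m$, which is the module at the Wallach point $a/2$ \cite[Section 5]{FK2}. Since $Q_zu=(z|u)z$ on $\Sigma$, it follows that
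\begin{equation}\label{shift}
S_u=\frac{X_u}{m+a/2},\qquad S_u^*=\frac{\partial_u}{m+\rho-1}\qquad\text{on }\PL_m,
\end{equation}
and that $k^m_c:=(\rho)_mz_c^m/m!$ reproduces the value at $c\in S_1$ on $\PL_m$.

The tangent space of $S$ at $s$ is $iX_s\oplus Z^1_s$, where $X_s$ is the self-adjoint part of $Z^2_s$. Let $\langle\,,\rangle'$ be the sum of the squares of the derivatives along an orthonormal basis of $iX_s$. Let $\langle\,,\rangle$ be obtained by adding half of the corresponding sum for the real space $Z^1_s$. As complex bilinear forms, they satisfy
\begin{equation}\label{forms}
\begin{gathered}
\langle dz_u,d\ov z_v\rangle=(v|u),\qquad\langle dz_u,d\ov z_v\rangle'=(\pi_s^2v|u),\\
\langle dz_u,dz_v\rangle=\langle dz_u,dz_v\rangle'=-(Q_su|v).
\end{gathered}
\end{equation}
Define the {\bf invariant Laplacians} $L,L'$ by $\int_S(Lf)g=\int_S\langle df,dg\rangle$, and similarly with primes. The manifold $S$ is fibred by the Shilov boundaries $S\cap Z_e^2$ of the tube type triples $Z_e^2$, $e\in S$. On each fibre, $L'$ acts as the operator $L$ of that triple.

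The stabilizer of $s$ fixes only the multiples of $s$, so $z_u$ is an eigenfunction of $L$ and $L'$. Integrating \eqref{forms} shows that the eigenvalues are $\rho$ and $\rho'$. (This also holds in rank $1$.) Since $(Q_sc|c)=(s|c)^2$ for $c\in S_1$, the product rule gives
\begin{equation}\label{L}
L(\phi\ov\psi)=\lambda_{pq}\phi\ov\psi-2\langle d\phi,d\ov\psi\rangle,\qquad \lambda_{pq}:=p(p+\rho-1)+q(q+\rho-1)
\end{equation}
for $\phi\in\PL_p$ and $\psi\in\PL_q$. The same holds for $L'$, with $\lambda'_{pq}$ defined by means of $\rho'$.

Each $T\in\mathfrak k_\Cl$ acts as a derivation, with $T^\partial z_u=(Tz|u)$ and $T^\partial\ov z_u=-\ov{(T^*z|u)}$. The eigenvalues of $J:=\mathrm{id}^\partial$ are called {\bf weights}. Let $\Omega\ge0$ be the Casimir operator for the invariant form which pairs $T$ and $u\bx v$ to $(Tu|v)$. Its bilinear form takes the value $-(Q_zu|v)$ on $dz_u,dz_v$ and $((z\bx z)v|u)$ on $dz_u,d\ov z_v$. Comparison with \eqref{forms} yields
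$$2\Omega=L+L'\qquad\text{on }S.$$
In particular $L,L',J$ commute. On $S_1$, the same comparison shows that $\Delta:=\Omega-J^2$ is a sub-Laplacian for the contact distribution. The operator $L_1:=2\Omega-J^2$ on $S_1$ and its form satisfy
\begin{equation}\label{L1}
\begin{gathered}
L_1z_u=nz_u,\qquad\langle dz_u,dz_v\rangle_1=-(Q_cu|v),\\
\langle dz_u,d\ov z_v\rangle_1=((\pi_c^2+\pi_c^1)v|u).
\end{gathered}
\end{equation}

From now on 'polynomial' means polynomial in $z,\ov z$, or equivalently $K$-finite function. Let $\EL\subset\CL(S)$ be the span of all products $\phi\ov\psi$ as in \eqref{L}. Since $\Sigma$ is irreducible, the tensors $z_c^p\otimes\ov z_c^q$ span $\PL_p\otimes\ov{\PL_q}$. For $w=z_c$, \eqref{L} reads
\begin{equation}\label{w}
L(w^p\ov w^q)=\lambda_{pq}w^p\ov w^q-2pq\,w^{p-1}\ov w^{q-1}.
\end{equation}
Hence $L$ has an eigenfunction $D_{pq}(w)=w^p\ov w^q+\sum_{i\ge1}c_iw^{p-i}\ov w^{q-i}$ with eigenvalue $\lambda_{pq}$. The $D_{pq}$ are the classical disc polynomials. By orthogonality, $wD_{pq}$ is a combination of $D_{p+1,q}$ and $D_{p,q-1}$. The space $\EL$ is the orthogonal sum of the $K$-modules
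$$\EL_{pq}:=\operatorname{span}\{D_{pq}(z_c):\ c\in S_1\}.$$

\begin{lemma}\label{dec}
We have $\EL_{pq}=\bigoplus_{k=0}^{\min(p,q)}\EL_{pqk}$, where $L'=\lambda'_{p-k,q-k}$ on $\EL_{pqk}$. If $f_k$ is the component of $D_{pq}(z_c)$ in $\EL_{pqk}$, then $z_cf_k\perp\EL_{p+1,q,k'}$ unless $k'\in\{k,k+1\}$.
\end{lemma}
\begin{proof}
The operator $L'=2\Omega-L$ preserves $\EL_{pq}$. Since $\pi_e^2c=Q_e^2c$ has rank $\le1$, the restriction of $z_c$ to a fibre $S\cap Z_e^2$ is a multiple of $z_{c'}$ for a minimal tripotent $c'\in Z^2_e$. Thus $D_{pq}(z_c)$ restricts to a combination of the disc polynomials $D'_{p-k,q-k}(z_{c'})$ of $Z^2_e$. The terms of this combination are the restrictions of its $L'$-eigencomponents, which proves the first assertion. The three-term relation on each fibre gives the second.
\end{proof}

If $b=0$, then $L'=L$ and only $k=0$ occurs. On $\EL_{pqk}$ the operators $J$, $H:=L-J^2$ and $H':=L'-J^2$ have the eigenvalues
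$$\ell=p-q,\qquad h=2pq+(\rho-1)(p+q),\qquad h'=\lambda'_{p-k,q-k}-\ell^2.$$
They satisfy $1+h\asymp(p+1)(q+1)$, $|\ell|\le2h$ and $0\le h'\le h$. The eigenvalue of $\Omega$ is $\ell^2+(h+h')/2$.

\begin{lemma}\label{mom}
For $f\in\EL_{pq}$, $c\in S_1$ and $j\ge0$ we have
$$\int_Sf\,\ov z_c^{\,p+j}z_c^{q+j}=\frac{(p+j)!\,(q+j)!}{j!\,(\rho)_{p+q+j}}\,\hat f(c).$$
If a polynomial $f$ is orthogonal to $\EL$, then $S_f=0$ and $\hat f=0$.
\end{lemma}
\begin{proof}
The probability measures $\frac{(\rho)_m}{m!}|z_c|^{2m}ds$ concentrate on $\bigcup_te^{it}F_c$ as $m\to\infty$. They are invariant under the circle and the stabilizer of $c$, so they converge to the invariant measure on this set. If $f$ has weight $p-q$, the integral $I_j$ on the left therefore satisfies $j^{\rho-1}I_j\to\Gamma(\rho)\hat f(c)$. This gives the last assertion. For $f\in\EL_{pq}$, \eqref{w} and the symmetry of $L$ give
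$$j(p+q+j+\rho-1)I_j=(p+j)(q+j)I_{j-1}.$$
The recursion and the limit determine $I_j$.
\end{proof}

\section{Sub-Toeplitz operators with polynomial symbols}
We normalize the {\bf boundary Poisson bracket} on $S_1$ by
$$\{\phi,\psi\}(c):=\sum_i\big(\ov\partial_{v_i}\phi\,\partial_{v_i}\psi-\partial_{v_i}\phi\,\ov\partial_{v_i}\psi\big)(c),$$
where $v_i$ is an orthonormal basis of $Z^1_c$. Thus $\{\ov z_u,z_v\}(c)=(\pi_c^1u|v)$. Let $\TL$ be the unital $C^*$-algebra generated by the $S_u$ and the compact operators $\KL$. Fix an orthonormal basis $u_i$ of $Z$. The next proposition is in substance due to \cite{UW}; Lemma \ref{mom} allows a short proof.

\begin{proposition}\label{sym}
There is an isomorphism $\sigma:\TL/\KL\to\CL(S_1)$ with $\sigma(S_u)=z_u$, and
\begin{equation}\label{sz}
\lim_{m\to\infty}\frac{\tr P_mT}{d_m}=\int_{S_1}\sigma(T)\qquad\forall\,T\in\TL.
\end{equation}
For polynomials $f,g$, the operators $S_f$ and $[S_f,S_g](\Lambda+1)$ belong to $\TL$ and have the symbols $\hat f$ and $\{\hat f,\hat g\}$.
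\end{proposition}
\begin{proof}
By \eqref{shift}, the relation $[\partial_u,X_v]=\frac a2(u|v)+2\partial_{\{zv^*u\}}$ becomes, on $\PL_m$,
\begin{multline}\label{cr}
(m+\rho)(m+\tfrac a2)S_u^*S_v-(m+\rho-1)(m+\tfrac a2-1)S_vS_u^*\\
=\tfrac a2(u|v)+2(m+\rho-1)\sum_iS_{(\{zv^*u\}|u_i)}S_{u_i}^*.
\end{multline}
Hence $\TL/\KL$ is commutative. The $S_u$ satisfy the equations of $\Sigma$, and $\sum_iS_{u_i}S_{u_i}^*=\Lambda/(\Lambda+\rho-1)$. So the spectrum of $\TL/\KL$ is a non-empty $K$-invariant subset of $S_1$, that is, all of $S_1$. Every limit point of the states in \eqref{sz} vanishes on $\KL$ and is $K$-invariant, which proves \eqref{sz}. Dividing \eqref{cr} by $m$, we see that $[S_u^*,S_v](\Lambda+1)\in\TL$ has the symbol
$$2((c\bx c)u|v)-2(u|c)(c|v)=(\pi_c^1u|v).$$

Let $f\in\EL_{pq}$. Lemma \ref{mom} with $j=0$ shows that $\hat f=\sum_i\phi_i\ov\psi_i$ with $\phi_i\in\PL_p$ and $\psi_i\in\PL_q$. We claim that
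$$S_f=\sum_iS_{\phi_i}\,\frac{(\Lambda+\rho)_p}{(\Lambda+\rho+q)_p}\,S_{\psi_i}^*.$$
Both sides vanish on $\PL_m$ for $m<q$. By Lemma \ref{mom} and $S_{\psi_i}^*k_c^{q+j}=\ov{\psi_i(c)}k_c^j$, they have the same matrix element between $k_c^{q+j}$ and $k_c^{p+j}$ for all $c\in S_1$. These matrix elements determine the operator. Thus $\sigma(S_f)=\hat f$.

On the algebra generated by the $S_u$, $S_u^*$ and the bounded rational functions of $\Lambda$, the map $[\,\cdot\,,\cdot\,](\Lambda+1)$ is a derivation in each argument modulo $\KL$. It is compact when one argument is such a function of $\Lambda$. So it induces the Poisson bracket on the generators, and hence everywhere.
\end{proof}

For $f\in\EL_{pqk}$ put $A_m:=S_fP_m$, $\tm:=m+\ell$ and $j:=m-q$. Then $A_m$ maps $\PL_m$ to $\PL_{\tm}$, and it vanishes if $j<0$.

\begin{lemma}\label{rec}
For $m,\tm\ge0$ we have
$$\sum_iS_{u_i}A_mS_{u_i}^*=\frac{x_m\,A_{m+1}}{(m+\rho)(\tm+\rho)},\qquad
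\sum_iS_{u_i}^*A_{m+1}S_{u_i}=\frac{y_m\,A_m}{(m+\frac a2)(\tm+\frac a2)},$$
where
\begin{align*}
x_m&=(j+1)(j+p+q+\rho)=\tfrac12\big[(m+1)(\tm+\rho)+(\tm+1)(m+\rho)-h\big],\\
y_m&=(j+k+\tfrac a2)(j+p+q-k+\tfrac{ra}2)\\
&=\tfrac12\big[(m+\tfrac a2)(\tm+\tfrac{ra}2)+(\tm+\tfrac a2)(m+\tfrac{ra}2)-h'\big].
\end{align*}
\end{lemma}
\begin{proof}
For $\phi\in\PL_{\tm+1}$ and $\psi\in\PL_{m+1}$ we have $\sum_i\partial_{u_i}\phi\,\ov{\partial_{u_i}\psi}=\langle d\phi,d\ov\psi\rangle$. For $\phi\in\PL_{\tm}$ and $\psi\in\PL_m$, the relations $(s|s)=r$, $Q_ss=s$ and $Q_s^2=\pi_s^2$ give
$$\sum_iX_{u_i}\phi\,\ov{X_{u_i}\psi}=\Big(\frac{ra^2}4+\frac a2(m+\tm)\Big)\phi\ov\psi+\langle d\phi,d\ov\psi\rangle'\qquad\text{on }S.$$
Take inner products with $f$, and use \eqref{shift} and \eqref{L}. We obtain $2x_m=\lambda_{\tm+1,m+1}-\lambda_{pq}$ and $2y_m=\frac{ra^2}2+a(m+\tm)+\lambda'_{\tm m}-\lambda'_{p-k,q-k}$, which are the stated values.
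\end{proof}

Taking traces for $f=1$, we find
\begin{equation}\label{dim}
d_m=\frac{(\rho)_m(ra/2)_m}{(a/2)_m\,m!}\sim nC_D\,m^{n-1},\qquad C_D:=\frac{\Gamma(a/2)}{n\,\Gamma(\rho)\,\Gamma(ra/2)}.
\end{equation}
Restriction to $S_1$ multiplies squared norms on the irreducible module $\PL_m$ by $k_c^m(c)/d_m=(a/2)_m/(ra/2)_m$. As in \cite[Lemma 5.5]{UW}, we rescale it to a unitary map and thereby identify $H^2_1(S)$ with the Hardy space $H^2(S_1)$. Operators on this space are extended by zero to $L^2(S_1)$.

For a function $\phi$ on $S_1$ let $T_\phi:=P\phi P$ be the {\bf Toeplitz operator} on $H^2(S_1)$. Then $T_i:=T_{z_{u_i}}=S_{u_i}\big(\frac{\Lambda+a/2}{\Lambda+ra/2}\big)^{1/2}$. So for polynomial $\phi$ we have $T_\phi\in\TL$ and $\sigma(T_\phi)=\phi$. Consider the mutually adjoint maps
$$\Phi(A):=\sum_iT_i^*AT_i,\qquad\Phi^*(A):=\sum_iT_iAT_i^*.$$
As on the ball \cite{DJ}, $\Phi$ is a contraction for the operator norm and fixes every $T_\phi$. Put $N_m^2:=(m+\frac a2)(m+\frac{ra}2)(\tm+\frac a2)(\tm+\frac{ra}2)$. Lemma \ref{rec} becomes
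\begin{equation}\label{eta}
\begin{gathered}
\Phi(A_{m+1})=\eta_mA_m,\qquad\Phi^*(A_m)=\eta_m'A_{m+1},\\
\eta_m=\frac{y_m}{N_m},\qquad\eta'_m=\frac{x_m}{N_m}\,\frac{(m+\frac a2)(\tm+\frac a2)}{(m+\rho)(\tm+\rho)}.
\end{gathered}
\end{equation}
Since $S_f-T_{\hat f}$ is compact, iteration of $\Phi$ gives the exact relation
\begin{equation}\label{prod}
T_{\hat f}P_m=\Big(\prod_{i\ge m}\eta_i\Big)S_fP_m.
\end{equation}

\begin{lemma}\label{theta}
There exist $\epsilon_0>0$ and numbers $\theta_m^{ij}$, $m\ge1$, with $\theta_m^{00}=1$ and $|\theta_m^{ij}|\lesssim(2\epsilon_0m)^{-i-j}$ uniformly in $i,j,m$, such that
$$S_fP_m=\sum_{i,j\ge0}\theta^{ij}_m\,\ell^i(h')^j\;T_{\hat f}P_m$$
whenever $f\in\EL_{pqk}$ and $|\ell|,h'\le\epsilon_0m$.
\end{lemma}
\begin{proof}
The second expression for $y_m$ gives
$$\eta_i=\Big(1+\frac{a^2(r-1)^2\ell^2}{16N_i^2}\Big)^{1/2}-\frac{h'}{2N_i}.$$
For small $\epsilon_0$ and $i\ge m$, this is holomorphic on the complex bidisc $|\ell|,|h'|\le2\epsilon_0m$, and there $|\eta_i-1|\lesssim(|\ell|+|h'|)/i^2$. Hence $\prod_{i\ge m}\eta_i^{-1}$ is holomorphic and uniformly bounded on the bidisc. Now apply \eqref{prod} and Cauchy's estimates.
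\end{proof}

\begin{proposition}\label{HS}
If $f$ and $g$ lie in different spaces $\EL_{pqk}$, then $S_fP_m\perp S_gP_m$ in the Hilbert-Schmidt class, and $\hat f\perp\hat g$. For every polynomial $f$ and $M\ge1$,
$$\|\Pi_MS_f\Pi_M\|_2\lesssim M^{n/2}\|\hat f\|_2.$$
\end{proposition}
\begin{proof}
Orthogonality is clear if the eigenvalues of $J$ or $\Omega$ differ. Otherwise we may assume $f\in\EL_{pqk}$ and $g\in\EL_{p+i,q+i,k'}$ with $i\ge1$. For $m\ge q$, \eqref{eta} shows that $S_fP_m$ is a multiple of $(\Phi^*)^{m-q}(S_fP_q)$, whereas $\Phi^{m-q}(S_gP_m)$ is a multiple of $S_gP_q=0$. Hence $S_fP_m\perp S_gP_m$, and \eqref{sz} gives $\hat f\perp\hat g$.

It remains to prove the estimate for $f\in\EL_{pqk}$. The two maps in Lemma \ref{rec} are mutually adjoint, which determines $\|A_{m+1}\|_2/\|A_m\|_2$. By \eqref{sz} we have $\|A_m\|_2^2/d_m\to\|\hat f\|_2^2$. Together these give
$$\|A_m\|_2^2=\frac{(\rho)_m(\rho)_{\tm}}{(a/2)_m(a/2)_{\tm}}\cdot\frac{(a/2)_{j+k}\,(ra/2)_{j+p+q-k}}{j!\,(\rho)_{j+p+q}}\,\|\hat f\|_2^2.$$
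The second fraction decreases in $k$ for $k\le\min(p,q)$, so we may replace $k$ by $0$. Since $j+p+q\asymp\max(m,\tm)$, Stirling's formula bounds the product of the two fractions by a constant times $M^{n-a/2}(j+1)^{a/2-1}$ for $m,\tm\le M$. Now sum over $0\le j\le M$.
\end{proof}

\section{The Radon transform}
\begin{theorem}\label{rad}
For $f\in\EL_{pqk}$ we have $\|\hat f\|_2^2=\tau_{pqk}\|f\|_2^2$, where
$$\tau_{pqk}=\frac{(a/2)_p(a/2)_q}{(\rho-a/2)_p(\rho-a/2)_q}\cdot\frac{(\rho-a/2)_{p+q-k}}{(ra/2)_{p+q-k}}\cdot\frac{(1+b-a/2)_k}{(a/2)_k}.$$
In particular, $\|\hat f\|_2^2\lesssim(1+h)^{-\kappa/2}\|f\|^2_2$.
\end{theorem}
\begin{proof}
We use the spectrum generating method of Branson, \'Olafsson and \O rsted \cite{BOO}. The first step is the intertwining relation
\begin{equation}\label{int}
R\big([L,z_u]+(\rho-a)z_u\big)=\big([L_1,z_u]+(1+b-a)z_u\big)R.
\end{equation}
Fix $c\in S_1$, put $u^j:=\pi_c^ju$, and write $s=c+\zeta\in F_c$. By \eqref{forms}, $\langle dz_u,df\rangle=(\ov\partial_u-\partial_{Q_su})f$.

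The part belonging to $u^0$ is the corresponding expression for the triple $Z_c^0$, whose invariant $\rho$ equals $\rho-a/2$. Its integral over $F_c$ is therefore $(\rho-\frac a2)\int_{F_c}(\zeta|u)f$. For the remaining part put $T:=-c\bx(u^2+2u^1)$. The Peirce rules give $-T^*s=u^2+u^1$ and $-Ts=Q_s(u^2+u^1)$, so this part equals $T^\partial f$ on all of $F_c$. By \eqref{L1}, its integral is $T^\partial\hat f(c)=\langle dz_u,d\hat f\rangle_1(c)$. Thus
$$R\langle dz_u,df\rangle=\langle dz_u,d\hat f\rangle_1+(\rho-\tfrac a2)\big(R(z_uf)-z_u\hat f\big).$$
Now $2\langle dz_u,df\rangle=(\rho z_u-[L,z_u])f$, and the same holds on $S_1$ with $n$ and $L_1$. Since $2\rho-n=1+b$, we obtain \eqref{int}. By conjugation it also holds for $\ov z_u$.

By Lemma \ref{mom} and Proposition \ref{HS}, $R^*R$ preserves each $\EL_{pqk}$. We use induction on $p+q$, starting with $\tau_{000}=1$. Conjugation interchanges $p$ and $q$, so it suffices to consider an eigenvector $g\in\EL_{p+1,q,k'}$ of $R^*R$, with eigenvalue $\tau'$. For some $c$ we have
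$$(z_cD_{pq}(z_c)|g)=(D_{p+1,q}(z_c)|g)\ne0.$$
By Lemma \ref{dec} there is $f\in\EL_{pqk}$, with $k'\in\{k,k+1\}$, such that $t:=(z_cf|g)\neq0$. Put $t_1:=(z_c\hat f|\hat g)$.

From $f$ to $g$ the eigenvalue of $L$ increases by $2p+\rho$. Since $L_1R=R(L+L'-J^2)$, from $\hat f$ to $\hat g$ the eigenvalue of $L_1$ increases by
$$\beta=2(p+q-k)+n\quad\text{if }k'=k,\qquad\beta=2k+b+1\quad\text{if }k'=k+1.$$
Apply \eqref{int} to $f$ and pair with $\hat g$. Then apply its conjugate to $g$ and pair with $\hat f$. This yields
$$\tau'(2p+2\rho-a)\,t=(\beta+1+b-a)\,t_1,\qquad\tau_{pqk}(2p+a)\,t=(\beta-1-b+a)\,t_1.$$
In the two cases we get, respectively,
$$\frac{\tau'}{\tau_{pqk}}=\frac{p+\frac a2}{p+\rho-\frac a2}\cdot\frac{p+q-k+\rho-\frac a2}{p+q-k+\frac{ra}2},\qquad
\frac{\tau'}{\tau_{pqk}}=\frac{p+\frac a2}{p+\rho-\frac a2}\cdot\frac{k+1+b-\frac a2}{k+\frac a2}.$$
Hence $\tau'=\tau_{p+1,q,k'}$.

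Finally, put $W:=(p+1)(q+1)\asymp1+h$. For the values of $k$ which occur, Stirling's formula gives
$$\tau_{pqk}\asymp W^{-a(r-1)/2}\Big(\frac{(p+q+1)(k+1)}W\Big)^{1+b-a}.$$
Up to constants, the fraction lies between $W^{-1/2}$ and $1$. The last assertion follows, since $\kappa=a(r-1)+\min(0,1+b-a)$.
\end{proof}

We will use the standard Littlewood-Paley decomposition $f=\sum_\xi f_\xi$, $\xi=1,2,4,\ldots$, for the elliptic operator $\Omega$ on $S$. The polynomial $f_\xi$ has $\sqrt\Omega$-spectrum in $[\xi/2,2\xi]$, or in $[0,2]$ if $\xi=1$, and $\|f_\xi\|_\infty\lesssim\xi^{-\alpha}|f|_\alpha$ for $0\le\alpha<1$. The partial sums $f_{\le\xi}$ are bounded in $\CL^\alpha$ and converge to $f$ in every H\"older norm of smaller exponent. On functions with spectrum in $[0,2\xi]$, a fixed differential operator of order $\le2$ has norm $O(\xi^2)$ for the sup norm (Bernstein's inequality).

We also use the Gaussian estimates of Jerison and S\'anchez-Calle \cite{JS}, in the following form. Let $B$ be a sub-Laplacian on a compact manifold satisfying H\"ormander's condition, and let $Y$ be a product of $i$ horizontal vector fields. Then $Ye^{-tB}$ has norm $O(t^{-i/2})$ on $L^\infty$ for $0<t\le1$.

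\begin{lemma}\label{heat}
Let $0\le\alpha<1$, $n\le\nu\le\infty$, and let $\DL$ be a monomial of degree $i\ge1$ in $J,H,H'$. For polynomials $f$ and $0<t\le1$ we have
$$t^i\|R\DL e^{-tH}f\|_\nu+\|R(1-e^{-tH})f\|_\nu\lesssim t^{\frac\alpha2+\frac\kappa{2\nu}}|f|_\alpha.$$
If $\alpha+\frac\kappa{2\nu}>1$, then $\|\nabla\hat f\|_{2\nu}\lesssim|f|_\alpha$.
\end{lemma}
\begin{proof}
We show that for $e\in\{0,1\}$
\begin{equation}\label{h1}
\|\nabla^eR\DL e^{-tH}f\|_\nu\lesssim t^{\frac\alpha2+\frac\kappa{2\nu}-i-\frac e2}|f|_\alpha.
\end{equation}
Put $B:=(L-L')/2$. It vanishes if $b=0$. For $b>0$ it is the sub-Laplacian of the complex tangent spaces $Z^1_s$, which generate $TS$ by brackets, as is seen in the Siegel realization of $D$. We have $RH=\Delta R+RB$ and $RH'=\Delta R-RB$. So $R\DL e^{-tH}$ is a combination of the operators
$$J^{i_1}\Delta^{i_2}e^{-t\Delta}\,R\,B^{i_3}e^{-tB},\qquad i_1+i_2+i_3=i.$$
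On $S_1$ the operator $J$ has horizontal order $2$. Hence the Gaussian estimates give \eqref{h1} for $\nu=\infty$, $\alpha=0$ and all $i\ge0$. For $\alpha>0$ write $f=f'+f''$ with $\|f'\|_\infty\lesssim t^{\alpha/2}|f|_\alpha$ and $\|f''\|_{\CL^2}\lesssim t^{\alpha/2-1}|f|_\alpha$, and let one factor of $\DL$ act on $f''$. This proves \eqref{h1} for $\nu=\infty$.

The part of $f$ with $x\le h\le2x$ has $L^2$-norm $\lesssim x^{-\alpha/2}|f|_\alpha$, because $\Omega\ge h/2$. On $R\EL_{pqk}$ we have $\Delta\le h$. Summing over dyadic $x$, Theorem \ref{rad} gives \eqref{h1} for $\nu=2$ and large $i$. H\"older's inequality extends it to all $\nu\ge2$.

For $\nu\ge n$ and $i\ge1$, the exponent of $t$ in \eqref{h1} is negative. So integration over $[t,1]$ of the estimate for $\DL H$ yields the estimate for $\DL$, and \eqref{h1} follows for all $i\ge1$ by descending induction. To finish, take $\DL=H$. For $e=0$ integrate over $[0,t]$ (the case $\alpha=0$, $\nu=\infty$ is trivial). For $e=1$ replace $\nu$ by $2\nu$ and integrate over $[0,1]$.
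\end{proof}

\section{First main theorem}
\begin{theorem}\label{main1}
Let $\alpha_D<\alpha<1$ and $f,g\in\CL^\alpha(S)$. Then $[S_f,S_g]\in\LL^{n,\infty}$ and
$$\|[S_f,S_g]\|_{n,\infty}\lesssim|f|_\alpha|g|_\alpha.$$
\end{theorem}

Since $f_{\le\xi}\to f$ uniformly, it suffices to consider polynomials. Choose $\nu>n$ and $\epsilon>0$ such that
$$\alpha+\frac\kappa{2\nu}=1+2\epsilon.$$
Let $M$ be a large power of $2$, and put $\|A\|_{(p)}:=M^{-n/p}\|A\|_p$. Fix a real function $\chi_0\in\CL_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,3]$, and define on $L^2(S_1)$
$$\chi:=\chi_0(\Lambda/M)P,\qquad E(f):=\chi(S_f-T_{\hat f})\chi.$$
The kernel of $P_m$ on $S_1$ is $d_m(x|y)^m$. Interpolation between $p=2$ and $p=\infty$ therefore gives
\begin{equation}\label{cw}
\|\chi\phi\chi\|_{(p)}\lesssim\|\phi\|_p,\qquad2\le p\le\infty.
\end{equation}
The proof is divided into five claims.

\begin{claim}\label{tail}
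We have $\|S_{f-f_{\le M/64}}\Pi_{3M}\|_{(\nu)}\lesssim M^{-1}|f|_\alpha$.
\end{claim}
\begin{proof}
Let $\xi>M/64$. The components of $f_\xi$ in $\EL$ satisfy $|\ell|\le2\xi$ and $h\gtrsim\xi$. By Proposition \ref{HS} and Theorem \ref{rad}, the Hilbert-Schmidt norm of $S_{f_\xi}\Pi_{3M}$ is $\lesssim\xi^{n/2-\kappa/4-\alpha}|f|_\alpha$. Its operator norm is $\lesssim\xi^{-\alpha}|f|_\alpha$. Hence
$$\|S_{f_\xi}\Pi_{3M}\|_\nu\lesssim\xi^{\frac n\nu-\frac\kappa{2\nu}-\alpha}|f|_\alpha\le\xi^{\frac n\nu-1}|f|_\alpha.$$
Since $\nu>n$, we may sum over $\xi$.
\end{proof}

The next estimate is of a familiar kind, going back to Janson and Wolff \cite{JW}; compare \cite{GG1,H}.

\begin{claim}\label{hank}
For $2\le p<\infty$ and smooth $\phi$ we have $\|[\chi,\phi]\|_{(p)}\lesssim M^{-1/2}\|\nabla\phi\|_p$.
\end{claim}
\begin{proof}
By the ball-box theorem \cite{NSW}, the Carnot-Carath\'eodory distance on $S_1$ satisfies $d(x,y)^2\asymp|1-(x|y)|$, and balls of radius $\delta\le1$ have measure $\asymp\delta^{2n}$. Summation by parts shows that the kernel of $\chi$ satisfies
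$$|\chi(x,y)|\lesssim M^n(1+Md(x,y)^2)^{-N}$$
for each $N$. The operator $A$ with kernel $F(x,y)\chi(x,y)$ obeys $\|A\|_{(p)}^p\lesssim\iint|F|^p|\chi|$. This is clear for $p=2$, the case $p=\infty$ is Schur's test, and the rest follows by interpolation. Integration along the $K$-translates of a horizontal path gives
$$\int_K|\phi(kx)-\phi(ky)|^pdk\le d(x,y)^p\|\nabla\phi\|_p^p.$$
Since $\chi(x,y)$ is $K$-invariant, the choice $F=\phi(x)-\phi(y)$ proves the claim.
\end{proof}

\begin{claim}\label{size}
For $0\le\gamma<1$ we have
$$\|E(f)\|_\infty\lesssim M^{-\frac\gamma2}|f|_\gamma,\qquad\|E(f)\|_{(\nu)}\lesssim M^{-\frac\gamma2-\frac\kappa{2\nu}}|f|_\gamma.$$
\end{claim}
\begin{proof}
Let $|f|_\gamma=1$. The first estimate is trivial for $\gamma=0$. If $\xi^2/M$ is small, Lemma \ref{theta} gives
$$E(f_\xi)=\sum_{i+j\ge1}\chi\,(RJ^iH'^jf_\xi)\,\chi\,\theta^{ij}_\Lambda.$$
By Bernstein's inequality, $\|J^iH'^jf_\xi\|_\infty\le(C\xi^2)^{i+j}\|f_\xi\|_\infty$. Together with the trivial bound, this yields $\|E(f_\xi)\|_\infty\lesssim\min(1,\xi^2/M)\,\xi^{-\gamma}$ for all $\xi$. Summing over $\xi$ proves the first estimate for $\gamma>0$.

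For the second, fix an integer $N\ge n$ and put $\Theta:=1-(1-e^{-H/M})^N$. This is a combination of $e^{-H/M},\ldots,e^{-NH/M}$ with coefficients of sum $1$. Define
$$A:=\sum_{i+j<N}\chi\,(RJ^iH'^j\Theta f)\,\chi\,\theta^{ij}_\Lambda.$$
By Lemma \ref{heat} and \eqref{cw},
$$\|A-\chi\hat f\chi\|_\infty\lesssim M^{-\frac\gamma2},\qquad\|A-\chi\hat f\chi\|_{(\nu)}\lesssim M^{-\frac\gamma2-\frac\kappa{2\nu}}.$$
It remains to treat $A':=\chi S_f\chi-A$. We already know that $\|A'\|_\infty\lesssim M^{-\gamma/2}$.

Let $f_{pqk}$ be the components of $f$. Their contributions to $A'$ are mutually orthogonal, by Proposition \ref{HS} and \eqref{prod}. If $h\le\epsilon_0M/8$, Lemma \ref{theta} shows that the contribution on $\PL_m$ is $\chi\hat f_{pqk}\chi P_m$ times a scalar of size $O((h/M)^N)$. If $h>\epsilon_0M/8$, we estimate $\chi S_{f_{pqk}}\chi$ by Proposition \ref{HS}, and the terms of $A$ by \eqref{cw} and the exponential decay of $\Theta$. With Theorem \ref{rad} and summation over dyadic ranges of $h$, we obtain
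$$\|A'\|_{(2)}^2\lesssim\sum_{p,q,k}\min(1,h/M)^{2N}(1+h)^{-\kappa/2}\|f_{pqk}\|_2^2\lesssim M^{-\gamma-\kappa/2}.$$
Now use $\|A'\|_{(\nu)}\le\|A'\|_\infty^{1-2/\nu}\|A'\|_{(2)}^{2/\nu}$.
\end{proof}

\begin{claim}\label{prop}
Let $f$ have $\sqrt\Omega$-spectrum in $[0,2\xi]$, where $M^{1/2}\le\xi\le M/64$, and put $\delta:=\xi/M$. For each $N$, the kernel of $E(f)$ satisfies
$$\big\|\,|x-y|^{2N}E(f)(x,y)\big\|_{L^2(S_1\times S_1)}\lesssim M^{n/2}\delta^{2N}\|f\|_\infty.$$
\end{claim}
\begin{proof}
The map $\Phi^*$ multiplies kernels by $(x|y)$, and $|x-y|^2\le2|1-(x|y)|$. So it suffices to prove
$$\|(1-\Phi^*)^NE(f)\|_{(2)}\lesssim\delta^{2N}\|\hat f\|_2.$$
By orthogonality we may assume $f\in\EL_{pqk}$, with $|\ell|\le M/32$ and $h'\le h\le8\xi^2$.

Both $\chi S_f\chi$ and $\chi T_{\hat f}\chi$ have the form $\sum_mc_mB_m$, where $c_m=\chi_0(m/M)\chi_0(\tm/M)$ and $B_m$ is $S_fP_m$ or $T_{\hat f}P_m$. By \eqref{eta} and \eqref{prod} we have $\Phi^*(B_m)=e_mB_{m+1}$, with $e_m=\eta'_m$ or $e_m=\eta_m\eta'_m$, respectively. By Lemma \ref{rec}, $e_m$ is holomorphic in $m$ within distance $M/16$ of $[M/4,5M]$, and there
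$$e_m-1=O(M^{-1}+hM^{-2})=O(\delta^2).$$
So the differences of order $i$ of $e_m-1$ are $O(\delta^2M^{-i})$. Those of $c_m$ are $O(M^{-i})$. Now $1-\Phi^*$ replaces $c_m$ by
$$(c_m-c_{m-1})-(e_{m-1}-1)c_{m-1}.$$
Since $M^{-1}\le\delta^2$, each application gains a factor $\delta^2$ in the bounds for the sequence and all its differences. After $N$ steps apply Proposition \ref{HS} and $\|T_{\hat f}P_m\|_2^2\le d_m\|\hat f\|_2^2$.
\end{proof}

\begin{claim}\label{mix}
For $\psi\in\CL^\alpha(S_1)$ we have $\|[E(f_{\le M/64}),\psi]\|_{(\nu)}\lesssim M^{-1}|f|_\alpha|\psi|_\alpha$.
\end{claim}
\begin{proof}
Let $|f|_\alpha=|\psi|_\alpha=1$, and let $\xi_0$ be the least dyadic number $\ge M^{1/2}$. Split $E(f_{\le M/64})$ into the $O(\log M)$ pieces $E=E(f_{\le\xi})$ for $\xi=\xi_0$ and $E=E(f_\xi)$ for $\xi>\xi_0$. Claim \ref{size}, with $\gamma=\alpha$ and $\gamma=0$ respectively, gives
$$\|E\|_{(\nu)}\lesssim\xi^{-\alpha}M^{-\frac\kappa{2\nu}}.$$
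Divide $Z$ into a lattice of cubes $I$ of side $M^\epsilon\xi/M$. The part of $E$ between cubes which are neither equal nor adjacent has Hilbert-Schmidt norm $\lesssim M^{n/2-2N\epsilon}$, by Claim \ref{prop}. For large $N$ it is negligible.

The rest is a sum of $3^{2d}$ operators $E_v=\sum_I1_{I+v}E1_I$. Each $E_v$ is an average of products $UEV$ with unitary multiplication operators $U,V$, so $\|E_v\|_\nu\le\|E\|_\nu$. On $S_1\cap(I\cup(I+v))$, the function $\psi$ differs from a constant $c_I$ by $O((M^\epsilon\xi/M)^\alpha)$. Since
$$[E_v,\psi]=E_v\Big(\psi-\sum_Ic_I1_I\Big)-\Big(\psi-\sum_Ic_I1_{I+v}\Big)E_v,$$
we obtain $\|[E_v,\psi]\|_{(\nu)}\lesssim M^{\epsilon-\alpha-\frac\kappa{2\nu}}=M^{-1-\epsilon}$. Summing over the pieces proves the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $|f|_\alpha=|g|_\alpha=1$ and $Q:=\Pi_{2M}-\Pi_M$. We show that
\begin{equation}\label{dy}
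\|[S_f,S_g]Q\|_{(\nu)}\lesssim M^{-1}.
\end{equation}
By Claim \ref{tail} we may replace $f,g$ by $f_{\le M/64},g_{\le M/64}$. Then $\chi_0(m/M)=1$ for all degrees $m$ which occur, and hence
$$[S_f,S_g]Q=[T_{\hat f},T_{\hat g}]Q+P[E(f),\hat g]Q+P[\hat f,E(g)]Q+[E(f),E(g)]Q.$$
The first term equals
$$[\chi,\hat g](1-P)[\hat f,\chi]Q-[\chi,\hat f](1-P)[\hat g,\chi]Q.$$
It is bounded as in \eqref{dy} by H\"older's inequality, Claim \ref{hank} with $p=2\nu$, and Lemma \ref{heat}. The next two terms are covered by Claim \ref{mix}. By Claim \ref{size}, the last term has norm $\lesssim M^{-\alpha-\frac\kappa{2\nu}}\le M^{-1}$. This proves \eqref{dy}.

Since $\nu>n$, summation over dyadic scales gives $\|[S_f,S_g](1-\Pi_M)\|_\nu\lesssim M^{n/\nu-1}$. So the singular value of index $M^n$ of this operator is $O(M^{-1})$. As $\Pi_M$ has rank $O(M^n)$, the theorem follows.
\end{proof}

\section{Dixmier trace and the critical exponent}
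Let $\alpha_D<\alpha<1$. By Lemma \ref{heat} and approximation, $f\mapsto\nabla\hat f$ is bounded from $\CL^\alpha(S)$ to $L^{2n}(S_1)$. Hence $\{\hat f,\hat g\}\in L^n(S_1)$ is defined for $f,g\in\CL^\alpha(S)$. For the {\bf Dixmier traces} $\tr_\omega$ we refer to \cite{C}.

\begin{theorem}\label{main2}
Let $\alpha_D<\alpha<1$, and let $C_D$ be given by \eqref{dim}. For symbols in $\CL^\alpha(S)$ we have, independently of $\omega$,
$$\tr_\omega[S_{f_1},S_{g_1}]\cdots[S_{f_n},S_{g_n}]=C_D\int_{S_1}\prod_{j=1}^n\{\hat f_j,\hat g_j\}.$$
Moreover,
\begin{equation}\label{weyl}
\lim_{j\to\infty}j\,\mu_j([S_f,S_g])^n=C_D\int_{S_1}|\{\hat f,\hat g\}|^n.
\end{equation}
\end{theorem}
\begin{proof}
Approximate the symbols by polynomials in $\CL^{\alpha'}$, where $\alpha_D<\alpha'<\alpha$. The commutators converge in $\LL^{n,\infty}$ by Theorem \ref{main1}, and the brackets converge in $L^n$. The Dixmier trace of a product of $n$ factors is continuous on $\LL^{n,\infty}$. So are the upper and lower limits of $j^{1/n}\mu_j$, by Ky Fan's inequality. Hence we may assume that the symbols are polynomials.

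In this case the trace formula is due to \cite{UW}; we derive it in our normalization. By Proposition \ref{sym}, the product equals $T(\Lambda+1)^{-n}$, where $T\in\TL$ has the symbol $\prod_j\{\hat f_j,\hat g_j\}$. The functional $T\mapsto\tr_\omega T(\Lambda+1)^{-n}$ on $\TL$ is continuous and $K$-invariant, and vanishes on $\KL$. So it is a multiple of $\int\sigma(T)$. By \eqref{dim}, its value at $1$ is $C_D$.

For \eqref{weyl} write $[S_f,S_g]=T(\Lambda+1)^{-1}$. For real $u\in\CL_c^\infty(0,\infty)$ we have $\|[T,u(\Lambda/M)]\|_\infty\to0$ as $M\to\infty$. Hence \eqref{sz} and \eqref{dim} give
$$M^{-n}\tr|Tu(\Lambda/M)|^{2k}\to nC_D\int_0^\infty\!\int_{S_1}|u(x)\sigma(T)|^{2k}\,x^{n-1}dx$$
for all $k\ge1$. Thus the rescaled distributions of the singular values converge away from $0$. Choose $0\le u\le1/x$ with equality on $[\epsilon,1/\epsilon]$. Then $M[S_f,S_g]-Tu(\Lambda/M)$ is the sum of an operator of rank $O(\epsilon^nM^n)$ and one of norm $O(\epsilon)+o(1)$. Letting $M\to\infty$ and then $\epsilon\to0$, we find
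$$M^{-n}\,\#\{j:\ \mu_j([S_f,S_g])>1/M\}\to C_D\int_{S_1}|\sigma(T)|^n,$$
which is \eqref{weyl}.
\end{proof}

For symmetric matrices we have $d_m=\binom{2m+r-1}{r-1}$ and $C_D=2^{r-1}/r!$. The factor $2^{r-1}$ is missing from Proposition 5.12 in the arXiv version of \cite{UW}.

To state the converse, put
$$\kappa_*:=\begin{cases}n-a&\text{if }b=0,\\ n-b-1&\text{if }b>0,\end{cases}\qquad\alpha_*:=1-\frac{\kappa_*}{2n}.$$
Then $\alpha_*=\alpha_D$ if $b=0$ or $a=2$.

\begin{theorem}\label{main3}
There exist $f,g\in\CL^{\alpha_*}(S)$ such that $[S_f,S_g]\notin\LL^{n,\infty}$. Consequently, if $D$ is of tube type or a rectangular matrix domain, and $0<\alpha<1$, then $[S_f,S_g]\in\LL^{n,\infty}$ for all $f,g\in\CL^\alpha(S)$ if and only if $\alpha>\alpha_D$.
\end{theorem}

The proof uses oscillating symbols whose phases are constant on many faces. Suppose that $\psi$ is smooth on an open set $U\subset S$ and constant on $F_c\cap U$, and let $u\in\CL_c^\infty(U)$. The functional $T\mapsto R(u\,T^\partial\psi)(c)$ on $\mathfrak k$ vanishes on the stabilizer of $c$. So it defines a covector $\omega_c(u,\psi)$ on $S_1$ at $c$.

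\begin{lemma}\label{geo}
There exist a submanifold $Y\subset S_1$ of codimension $\kappa_*$, an open set $U\subset S$, and real functions $\psi_1,\psi_2\in\CL^\infty(U)$ and $u_1,u_2\in\CL_c^\infty(U)$ with the following properties. The $\psi_i$ are constant on $F_c\cap U$ for each $c\in Y$. For some $c\in Y$, the Poisson bracket does not vanish on the pair $\omega_c(u_1,\psi_1),\omega_c(u_2,\psi_2)$.
\end{lemma}
\begin{proof}
Let first $b>0$, and fix $c_0\in S_1$. By the classification \cite{L}, $Z^1_{c_0}$ is $\Cl^{r-1}\oplus\Cl^{r+b-1}$ for rectangular matrices, $\Cl^{2\times(2r-1)}$ for skew-symmetric matrices of order $2r+1$, and $\bigwedge^2\Cl^5$ in the exceptional case. Let $V$ be the set of its rank one elements, taken in the second summand in the first case. Its complex dimension is $r+b-1$, $2r$ and $7$ respectively, which is $\rho-1$ in each case.

For $v\in V$ the plane $\Cl c_0+\Cl v$ is spanned by two collinear minimal tripotents, so it lies in $\Sigma$. Therefore
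$$Y:=\{tc_0+v:\ t\in\Cl,\ v\in V,\ |t|^2+(v|v)=1\}\subset S_1$$
has codimension $2n-2\rho=\kappa_*$. For $c\in Y$ the vector $c_0$ is tangent to $\Sigma$ at $c$, hence orthogonal to $Z_c^0$. So $w:=z_{c_0}$ is constant on $F_c$. Take $U=S$, $u_1=u_2=1$ and $\psi_1+i\psi_2=w$. Since $\hat w=w$ and $\{\ov w,w\}(c)=1-|t|^2>0$, the assertion follows.

Now let $b=0$. Then $Z=X\oplus iX$ for a euclidean Jordan algebra $X$ with unit $e=e_1+\cdots+e_r$. The Cayley transform $x=i(e+s)(e-s)^{-1}$ identifies a dense open set $U\subset S$ with $X$. For a primitive idempotent $c$, it maps the dense subset $F_{-c}\cap U$ of $F_{-c}$ onto $X^0_c:=X\cap Z^0_c$.

The group $G$ permutes the faces, and thereby acts smoothly on $S_1$ \cite{L}. It contains the translations and the inner automorphisms of $X$. The orbit of $-c$ under the group generated by these is the manifold of all affine spaces $y+X^0_{c'}$, with $c'$ primitive. It has dimension $n+a(r-1)=2n-1$, so it is open in $S_1$.

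Let $Y$ consist of the affine spaces for which $c'=\frac12(e_1+e_2+v)$, where $v\in X_{12}$ and $v^2=e_1+e_2$. These idempotents form a sphere of dimension $a-1$, so $Y$ has codimension $n-a$. For each of them, $A:=e_1-e_2$ lies in $Z^1_{c'}$. Hence $\psi_1=\psi_2=\psi:=(x|A)$ is constant on the faces belonging to $Y$.

Fix one such idempotent $c$. For $v\in Z_c^1$, the element $T=2(c\bx v-v\bx c)\in\mathfrak k$ moves $-c$ with velocity $v$. It moves $s_t:=-c+e^{it}(e-c)\in F_{-c}$ with velocity $v+e^{it}v^*$. The derivative of the Cayley transform at $s_t$ acts on $Z^1_c$ as the scalar $i/(1-e^{it})$. It follows that
$$T^\partial\psi(s_t)=-\cot(t/2)\operatorname{Re}(v|A)-\operatorname{Im}(v|A).$$
For $t=\pi$ and $t=\pi/2$ these covectors have the same span as $\operatorname{Re}(v|A)$ and $\operatorname{Im}(v|A)$, so their bracket is non-zero. It remains to choose $u_1,u_2\ge0$ as narrow bumps at $s_\pi$ and $s_{\pi/2}$.
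\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Put
$$f_j:=2^{-j\alpha_*}u_1e^{i2^j\psi_1},\qquad g_j:=2^{-j\alpha_*}u_2e^{i2^j\psi_2},\qquad B_j:=\{\hat f_j,\hat g_j\}.$$
At $c\in Y$, the differential of $\hat f_j$ is a unimodular multiple of $2^{j(1-\alpha_*)}\omega_c(u_1,\psi_1)$, up to an error $O(2^{-j\alpha_*})$. The analogous statement holds for $\hat g_j$. By Lemma \ref{geo}, $|B_j|\gtrsim2^{2j(1-\alpha_*)}$ on a fixed open subset of $Y$ for large $j$.

Since $R$ is bounded on $\CL^2$, we have $|dB_j|\lesssim2^j\,2^{2j(1-\alpha_*)}$. So the lower bound persists in a neighbourhood of width $\asymp2^{-j}$, and for $j\ge j_0$
\begin{equation}\label{low}
\|B_j\|_n^n\gtrsim2^{2nj(1-\alpha_*)}\,2^{-j\kappa_*}=1.
\end{equation}

Suppose that the theorem is false. By the closed graph theorem and uniform boundedness, $(f,g)\mapsto[S_f,S_g]$ is then bounded from $\CL^{\alpha_*}\times\CL^{\alpha_*}$ to $\LL^{n,\infty}$. By \eqref{weyl},
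$$\|\{\hat f,\hat g\}\|_n\lesssim|f|_{\alpha_*}|g|_{\alpha_*}$$
for all smooth $f,g$. For arbitrary signs $\epsilon_j,\epsilon'_j$, the finite lacunary sums $f=\sum\epsilon_jf_j$ and $g=\sum\epsilon_j\epsilon_j'g_j$ are uniformly bounded in $\CL^{\alpha_*}$, since $0<\alpha_*<1$. Averaging over the $\epsilon_j$ gives $\|\sum\epsilon_j'B_j\|_n\lesssim1$. Averaging the $n$-th power over the $\epsilon'_j$ and using $n\ge2$, we obtain
$$\sum_j\|B_j\|_n^n\le\int_{S_1}\Big(\sum_j|B_j|^2\Big)^{n/2}\lesssim1.$$
This contradicts \eqref{low}.
\end{proof}

The table lists the exponents for all irreducible domains of rank $r\ge2$. Theorems \ref{main1} and \ref{main2} hold for $\alpha>\alpha_D$, and membership in $\LL^{n,\infty}$ fails for $\alpha\le\alpha_*$.
\begin{center}
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
type&$Z$&$n$&$\alpha_D$&$\alpha_*$\\ \hline
(I)&$\Cl^{r\times r}$&$2r-1$&$\frac{2r+1}{4r-2}$&$\alpha_D$\\ \hline
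(I)&$\Cl^{r\times(r+b)},\ b>0$&$2r+b-1$&$\frac{r+b}{2r+b-1}$&$\alpha_D$\\ \hline
(II)&$\Cl^{2r\times2r}_{\rm asym}$&$4r-3$&$\frac{4r+1}{8r-6}$&$\alpha_D$\\ \hline
(II)&$\Cl^{(2r+1)\times(2r+1)}_{\rm asym}$&$4r-1$&$\frac{4r+3}{8r-2}$&$\frac{4r+2}{8r-2}$\\ \hline
(III)&$\Cl^{r\times r}_{\rm symm}$&$r$&$\frac{r+1}{2r}$&$\alpha_D$\\ \hline
(IV)&$\Cl^d_{\rm spin}$&$d-1$&$\frac{2d-3}{2d-2}$&$\alpha_D$\\ \hline
(V)&$\mathbf O_\Cl^{1\times2}$&$11$&$\frac{17}{22}$&$\frac{16}{22}$\\ \hline
(VI)&$\mathcal H_3(\mathbf O)\otimes\Cl$&$17$&$\frac{25}{34}$&$\alpha_D$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{NSW}
\bibitem[BOO]{BOO} T. Branson, G. \'Olafsson, B. \O rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. 135 (1996), 163--205.
\bibitem[C]{C} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
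\bibitem[DJ]{DJ} A. M. Davie, N. P. Jewell, \emph{Toeplitz operators in several complex variables}, J. Funct. Anal. 26 (1977), 356--368.
\bibitem[EGZ]{EGZ} M. Engli\v s, K. Guo, G. Zhang, \emph{Toeplitz and Hankel operators and Dixmier traces on the unit ball of $\Cl^n$}, Proc. Amer. Math. Soc. 137 (2009), 3669--3678.
\bibitem[EZ]{EZ} M. Engli\v s, G. Zhang, \emph{Hankel operators and the Dixmier trace on strictly pseudoconvex domains}, Doc. Math. 15 (2010), 601--622.
\bibitem[FK1]{FK1} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.
\bibitem[FK2]{FK2} J. Faraut, A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.
\bibitem[GG1]{GG1} H. Gimperlein, M. Goffeng, \emph{Commutator estimates on contact manifolds and applications}, arXiv:1312.7677.
\bibitem[GG2]{GG2} H. Gimperlein, M. Goffeng, \emph{Nonclassical spectral asymptotics and Dixmier traces: from circles to contact manifolds}, Forum Math. Sigma 5 (2017), e3.
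\bibitem[H]{H} T. Hyt\"onen, \emph{Rough spectral asymptotics for commutators of general singular integrals}, arXiv:2609.30961.
\bibitem[JW]{JW} S. Janson, T. Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. 20 (1982), 301--310.
\bibitem[JS]{JS} D. Jerison, A. S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. 35 (1986), 835--854.
\bibitem[L]{L} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Univ. of California, Irvine, 1977.
\bibitem[NSW]{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985), 103--147.
\bibitem[UW]{UW} H. Upmeier, K. Wang, \emph{Dixmier trace for Toeplitz operators on symmetric domains}, arXiv:1508.04710.
\end{thebibliography}
\end{document}
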